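\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage[final]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Hp}{{\mathbb H}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Uniqueness of groundstates]{Uniqueness of groundstates for the H\'enon equation in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the H\'enon problem
\[
-\Delta u=|x|^\alpha u^p \ \text{ in } B,\qquad u>0 \ \text{ in } B,\qquad u=0 \ \text{ on } \partial B,
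\]
in the unit disc $B\subset\R^2$, whose groundstates are nonradial when $\alpha$ is large. For every $p>1$ we prove that the groundstate is unique up to rotations, and nondegenerate, for all $\alpha\geq0$ outside a finite set. In particular this holds for all large $\alpha$. The main step, valid for every $\alpha$, shows that a groundstate is determined up to rotations by the angular part of its Dirichlet energy. We also prove that the rescaled groundstates converge as $\alpha\to\infty$ without passing to subsequences, and we compute the second term in the expansion of the best constant.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $B\subset\R^2$ be the unit disc and fix $p>1$. For $\alpha\geq0$ we study the groundstates, that is the solutions of least energy, of
\begin{equation}\tag{$\mathcal H$}\label{H}
\left\{\begin{array}{ll}
-\Delta u=|x|^\alpha u^p,\quad u>0 & \text{in } B,\\
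u=0 & \text{on } \partial B.
\end{array}\right.
\end{equation}
This is the endpoint $R=0$ of the family of problems
\begin{equation}\tag{$\mathcal P$}\label{P}
\left\{\begin{array}{ll}
-\Delta u=V_R(|x|)\,u^p,\quad u>0 & \text{in } B,\\
u=0 & \text{on } \partial B,
\end{array}\right.
\qquad
V_R(r)=\left\{\begin{array}{ll}
\left(\frac{R-r}{R}\right)^\alpha & \text{if } r<R,\smallskip\\
\left(\frac{r-R}{1-R}\right)^\alpha & \text{if } r\geq R,
\end{array}\right.
\end{equation}
introduced by Mercuri and Moreira dos Santos \cite{MM}.

The equation in \eqref{H} comes from H\'enon's work on spherical stellar systems \cite{Henon}, and it has become a standard model of symmetry breaking. For $\alpha=0$ there is one solution, which is radial and nondegenerate \cite{GNN,Lin}. Smets, Su and Willem \cite{SSW} proved that for large $\alpha$ no groundstate is radial. Groundstates keep an axial symmetry \cite{SW,BWW}. As $\alpha\to\infty$ they concentrate at a boundary point and, after rescaling and along subsequences, converge to a groundstate of a problem in a half-space \cite{BW,CPY}. In \cite{MM} the breaking of symmetry is extended to \eqref{P}, under quantitative conditions on $R$.

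These results do not say how many groundstates there are once the symmetry is broken. The rotations of a nonradial groundstate form a circle of groundstates, and the question is whether there are others. To our knowledge, uniqueness has been proved for \eqref{H} only in ranges where the groundstate is radial, namely for small $\alpha$ or for $p$ close to $1$; see \cite{Du} for a recent account. For the equation without weight in a convex planar domain, Lin \cite{Lin} proved the uniqueness of the groundstate, and the uniqueness of the positive solution has recently been obtained in \cite{CLPZZ,BCDT}. Those proofs use the invariance of the equation under translations, which \eqref{H} does not have. Moreover, no uniqueness theorem is known for the limit problem, so that large values of $\alpha$ cannot be treated by the usual perturbation argument.

\subsection*{Notation.} We identify $\R^2$ with $\mathbb C$ and set
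\[
q=p+1,\qquad L=\alpha+2 .
\]
The \emph{axis} is the line $\{x_2=0\}$, and \emph{even} and \emph{odd} refer to the reflection in it. A \emph{groundstate} of \eqref{H} is a solution which attains
\begin{equation}\tag{$\mathcal S_\alpha$}
S_\alpha=\inf_{0\neq u\in H^1_0(B)}\frac{\int_B|Du|^2\dif x}{\left(\int_B|x|^\alpha|u|^q\dif x\right)^{2/q}},
\end{equation}
and the same word is used for other weights and domains. If $\theta$ is the polar angle, the \emph{angular energy} of $u$ is
\begin{equation}\tag{$\mathcal A$}
A(u)=\int_B\frac{u_\theta^2}{|x|^2}\dif x .
\end{equation}
A groundstate $u$ is \emph{nondegenerate} if every solution of
\begin{equation}\label{lin}
-\Delta\phi=p|x|^\alpha u^{p-1}\phi,\qquad \phi\in H^1_0(B),
\end{equation}
is a multiple of $u_\theta$. By \cite{SW,BWW}, every groundstate of \eqref{H} or \eqref{P} becomes, after a rotation, even and nonincreasing in $\theta\in[0,\pi]$. In this position we call it \emph{normalised}.

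\subsection*{Main results}

\begin{thm}[Uniqueness and nondegeneracy]\label{main}
Let $p>1$. There is a finite set $\mathcal E\subset(0,\infty)$ such that, for every $\alpha\in[0,\infty)\setminus\mathcal E$, the groundstate of \eqref{H} is unique up to rotations and nondegenerate. For $\alpha\in\mathcal E$ there are only finitely many groundstates up to rotations.
\end{thm}

\begin{remark}
The set $\mathcal E$ cannot be empty, because uniqueness or nondegeneracy fails at the value $\alpha_*$ where symmetry breaks; see Proposition \ref{threshold}. We do not determine whether other exceptional values exist.
\end{remark}

Theorem \ref{main} rests on the following rigidity property, which holds with no exceptions.

\begin{thm}[The angular energy determines the groundstate]\label{angular}
Let $p>1$ and $\alpha>0$. Two groundstates $u_1,u_2$ of \eqref{H} with $A(u_1)=A(u_2)$ differ by a rotation. The groundstate is unique up to rotations if and only if the best constant is differentiable at $\alpha$.
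\end{thm}

For large $\alpha$ we use the limit problem in the half-plane $\Hp=\{z=y+it:t>0\}$,
\begin{equation}\tag{$\mathcal H_\infty$}\label{Hinf}
-\Delta U=e^{-2t}U^p,\quad U>0\ \text{ in }\Hp,\qquad U=0\ \text{ on }\partial\Hp,\qquad \int_\Hp|DU|^2<\infty,
\end{equation}
with best constant $S_\infty$. In $\Hp$, \emph{even} means even in $y$. We shall see that for each even groundstate the limit
\[
c(U)=\lim_{t\to\infty}t\,U(it)
\]
exists and is positive.

\begin{thm}[Selection of the limiting profile]\label{profile}
Let $p>1$. Among the even groundstates of \eqref{Hinf} there is exactly one, $U$, for which $c(U)$ is largest. If $u_\alpha$ is a normalised groundstate of \eqref{H}, then as $\alpha\to\infty$
\begin{equation}\label{valpha}
v_\alpha(z):=\Big(\frac2L\Big)^{\frac2{p-1}}u_\alpha\Big(\frac{L+iz}{L-iz}\Big)\longrightarrow U(z)
\end{equation}
uniformly in $\Hp$ and in the Dirichlet norm, and
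\begin{equation}\label{expansion}
S_\alpha=\Big(\frac L2\Big)^{\frac4q}S_\infty\left(1-\frac{\pi\,c(U)^2}{3L^2\int_\Hp|DU|^2}+o(L^{-2})\right).
\end{equation}
\end{thm}

Nondegeneracy allows us to move the zeros of the weight away from the origin.

\begin{cor}[Small shells]\label{shell}
Let $\alpha\in(0,\infty)\setminus\mathcal E$. There is $R_0=R_0(\alpha)>0$ such that for $0\leq R<R_0$ the groundstate of \eqref{P} is unique up to rotations.
\end{cor}

We outline the method. Because \eqref{H} is invariant under rotations, a Hamiltonian is conserved from one radius of the disc to the next. For a groundstate its value is determined by $A(u)$, and it equals a one-dimensional action computed on either half of the axis. To compare the actions of two groundstates, we slide dilations of one of them across the other. An exchange argument, which uses the minimality of both, shows that they cross in the simplest possible way (Section \ref{nodal}). This produces a competitor whose action is too small (Section \ref{rigidity}). Since $A(u)$ governs the derivative of the best constant, uniqueness holds wherever this derivative exists, and real analyticity makes the remaining values of $\alpha$ isolated (Section \ref{parameter}). For large $\alpha$ we do not prove that \eqref{Hinf} has a unique groundstate. We show that $c$ separates its even groundstates and does not vanish on any degenerate direction. Then the term of order $L^{-2}$ in the energy, which is a multiple of $c^2$, selects one profile and removes any degeneracy (Section \ref{large}).

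Several tools are borrowed. The combination of a Morse index bound, nodal domains and the Pohozaev identity goes back to Lin \cite{Lin}. The conservation law is an instance of Gui's Hamiltonian identities \cite{Gui}, which are also central in the recent classification of Wei and Yang \cite{WY} for the planar cubic Schr\"odinger equation. Lemma \ref{calibration} is a calibration of Weierstrass type, as in \cite{AAC}. The rescaling \eqref{Sigma} is modelled on the one used in \cite{DELT} for the Caffarelli--Kohn--Nirenberg inequalities.

\section{Nodal domains}\label{nodal}

In this section $\Omega$ is a disc centred at the origin. The weight $K\geq0$ is continuous in $\Omega$ and positive almost everywhere, and $\operatorname{dist}(x,\partial\Omega)^2K$ is bounded. All solutions considered belong to $C^1(\overline\Omega)$. We write $S(K)$ for the best constant and
\[
I(v)=I_K(v)=\frac12\int|Dv|^2-\frac1q\int K|v|^q .
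\]
Let $u$ be a groundstate. Then $\int|Du|^2=\int Ku^q=S(K)^{q/(q-2)}$. If $0\leq v\in H^1_0(\Omega)\setminus\{0\}$ and $I'(v)v=0$, then $I(v)\geq I(u)$, with equality only when $v$ is a groundstate. The second variation at $u$ gives
\begin{equation}\label{index}
Q(\psi):=\int|D\psi|^2-p\int Ku^{p-1}\psi^2\geq0\qquad\text{if }\psi\in H^1_0(\Omega),\ \int Ku^p\psi=0 .
\end{equation}
We use unique continuation in its standard form. A solution of $\Delta\phi+a(x)\phi=0$ in a domain, with $a$ locally bounded, is zero if it vanishes on an open set, or if it has zero Cauchy data on a smooth arc near which $a$ is bounded.

\begin{lem}\label{two}
Let $u$ be a groundstate in $\Omega$.
\begin{enumerate}[(i)]
\item If $v>0$ solves $-\Delta v=Kv^p$ in $\Omega$, then $\{u>v\}$ has at most one component.
\item If $0\neq\phi\in H^1_0(\Omega)$ solves $-\Delta\phi=pKu^{p-1}\phi$, then $\int Ku^p\phi=0$ and $\phi$ has exactly two nodal domains.
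\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\omega$ is a component and $\psi=(u-v)1_\omega$, then $\psi\in H^1_0(\Omega)$ and, by strict convexity,
\[
\int|D\psi|^2=\int K(u^p-v^p)\psi<p\int Ku^{p-1}\psi^2 .
\]
Two components would give a plane on which $Q$ is negative definite, against \eqref{index}.

(ii) For the bilinear form of $Q$ we have $Q(u,\psi)=(1-p)\int Ku^p\psi$. Hence $\int Ku^p\phi=0$ and $\phi$ changes sign. Suppose that $\omega_1,\omega_2,\omega_3$ are distinct nodal domains. Choose a nonzero combination $\psi$ of $\phi1_{\omega_1}$ and $\phi1_{\omega_2}$ with $\int Ku^p\psi=0$. Then $Q(\psi)=0$, so by \eqref{index} $Q(\psi,\cdot)$ vanishes on the hyperplane $\{\int Ku^p\,\cdot=0\}$. It also vanishes at $u$. Thus $\psi$ solves the linearised equation and is zero in $\omega_3$, which contradicts unique continuation.
\end{proof}

\begin{lem}\label{loop}
Let $\omega\subset\Omega$ be nonempty, open, connected and symmetric about the axis. Then $\omega$ meets the axis. If $a<b<c$ are points of the axis with $a,c\in\omega$ and $b\notin\omega$, then $\omega$ contains a closed curve which separates a neighbourhood of $b$ from $\partial\Omega$.
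\end{lem}

\begin{proof}
A path joining a point to its mirror image meets the axis. For the second claim, join $a$ to $c$ in $\omega$ and replace $(x_1,x_2)$ by $(x_1,|x_2|)$ along the path. The new path and its mirror image form a closed curve in $\omega$ with winding number $\pm1$ about $b$.
\end{proof}

The next lemma uses minimality, and not only \eqref{index}.

\begin{lem}[Exchange lemma]\label{exchange}
Let $K=|x|^\alpha$. Let $u_1$ be a groundstate in $B$, and $u_2$ a groundstate in a smaller concentric disc $\Omega$. Then the subsets $\{u_2>u_1\}$ and $\{u_1>u_2\}$ of $\Omega$ are nonempty and connected. If $u_1$ and $u_2$ are even, then $\{u_2>u_1\}$ meets the axis in a nonempty open interval.
\end{lem}

\begin{proof}
Green's formula gives
\[
\int_\Omega Ku_1u_2(u_1^{p-1}-u_2^{p-1})=\int_{\partial\Omega}u_1\,\partial_\nu u_2<0,
\]
so $\omega_2=\{u_2>u_1\}$ is nonempty. It is connected by Lemma \ref{two}, and relatively compact in $\Omega$. One component of $\{u_1>u_2\}$ contains a collar of $\partial\Omega$. Suppose that there is another one, $\omega_1$; it is relatively compact too. Set
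\[
\psi_1=(u_1-u_2)1_{\omega_1},\qquad \psi_2=(u_2-u_1)1_{\omega_2},\qquad z_\lambda=u_1-\psi_1+\lambda\psi_2\quad(\lambda\geq0).
\]
The function
\[
\frac{\dif}{\dif\lambda}I(z_\lambda)=\int_{\omega_2}D(u_1+\lambda\psi_2)\cdot D\psi_2-K(u_1+\lambda\psi_2)^p\psi_2
\]
is strictly concave in $\lambda$. It vanishes at $\lambda=0$ and $\lambda=1$, because $u_1$ and $u_2$ are solutions. Hence $I(z_\lambda)\leq I(z_1)$ for all $\lambda\geq0$. Testing both equations with $\psi_1$ we find
\[
I'(z_0)z_0=\int_{\omega_1}Ku_1u_2(u_1^{p-1}-u_2^{p-1})>0,
\]
whereas $I'(z_\lambda)z_\lambda\to-\infty$ as $\lambda\to\infty$. So $I'(z_\lambda)z_\lambda=0$ for some $\lambda$. This $z_\lambda$ agrees with $u_1$ on an open set and differs from it in $\omega_1$. By unique continuation it is not a groundstate. Therefore
\[
I(u_1)<I(z_\lambda)\leq I(u_1-\psi_1+\psi_2).
\]
The same argument in $\Omega$, with the indices interchanged, gives $I(u_2)<I(u_2-\psi_2+\psi_1)$. But the two new functions are obtained by exchanging $u_1$ and $u_2$ on $\omega_1\cup\omega_2$, so their energies add up to $I(u_1)+I(u_2)$. This contradiction shows that $\{u_1>u_2\}$ is connected.

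Now let $u_1,u_2$ be even. By Lemma \ref{loop}, $\omega_2$ meets the axis. Suppose that $a<b<c$, with $a,c\in\omega_2$ and $b\notin\omega_2$. By the strong maximum principle and unique continuation, $u_1>u_2$ at points arbitrarily close to $b$. By Lemma \ref{loop}, a curve in $\omega_2$ separates these points from $\partial\Omega$. This contradicts the connectedness of $\{u_1>u_2\}$.
\end{proof}

\section{Rigidity of the angular energy}\label{rigidity}

Let $\alpha>0$ and write $x=e^{-t+i\theta}$. Then \eqref{H} becomes
\begin{equation}\label{cyl}
-u_{tt}-u_{\theta\theta}=e^{-Lt}u^p\quad(t>0),\qquad u(0,\theta)=0,
\end{equation}
and $A(u)=\iint u_\theta^2\dif t\dif\theta$. Solutions of \eqref{H} and \eqref{lin} belong to $C^2(\overline B)$. Hence their first and second derivatives in $(t,\theta)$ are $O(e^{-t})$, which justifies the integrations by parts below. Multiplication by $u_t$ gives the Pohozaev identity, and its linearisation holds for solutions $\phi$ of \eqref{lin}:
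\begin{equation}\label{poh}
\int_0^{2\pi}u_t(0,\theta)^2\dif\theta=\frac{2L}q\int_B|x|^\alpha u^q,\qquad
\int_0^{2\pi}u_t\phi_t(0,\theta)\dif\theta=L\int_B|x|^\alpha u^p\phi=0 .
\end{equation}

Let $u$ be a normalised nonradial groundstate. Then $-u_\theta$ is a nonzero nonnegative solution of \eqref{lin} in the upper half-disc, and vanishes on its boundary. The strong maximum principle and Hopf's lemma give, for $t>0$ and $0<\theta<\pi$,
\begin{equation}\label{signs}
u_\theta(t,\theta)<0,\qquad u_{t\theta}(0,\theta)<0,\qquad u_{\theta\theta}(t,0)<0<u_{\theta\theta}(t,\pi).
\end{equation}
We denote by
\[
M(t)=u(t,0),\qquad m(t)=u(t,\pi)
\]
the values of $u$ on the positive and on the negative half of the axis. Finally we set
\[
E(W)=\int_0^\infty\Big(\frac12W'^2-\frac1qe^{-Lt}W^q\Big)\dif t .
\]

\begin{lem}\label{calibration}
Let $u$ be a normalised nonradial groundstate. Then
\begin{equation}\label{ham}
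E(M)=E(m)=\frac{I(u)-A(u)}{2\pi}.
\end{equation}
If $W\in C^1([0,\infty))$, $W'\in L^2$ and $m\leq W\leq M$, then $E(W)\geq E(M)$.
\end{lem}

\begin{proof}
Define
\[
\Psi(t,\theta)=\int_0^t\Big(\frac12u_t^2-\frac12u_\theta^2-\frac1qe^{-Lt'}u^q\Big)(t',\theta)\dif t' .
\]
By \eqref{cyl}, $\Psi_\theta=\int_0^t(u_tu_{t\theta}+u_\theta u_{tt})\dif t'=u_tu_\theta$. So $\Psi(t,\cdot)$ converges uniformly to a constant $H$ as $t\to\infty$. Evaluating $H$ at $\theta=0$, at $\theta=\pi$, and as an average over $\theta$, we obtain \eqref{ham}.

Replacing $W$ by $(1-\eta)W+\eta(m+M)/2$ and letting $\eta\to0$, we may assume that $m<W<M$ for $t>0$. By \eqref{signs} there is a $C^1$ function $\theta(t)$ with $u(t,\theta(t))=W(t)$. Since $u_\theta\theta'=W'-u_t$,
\[
\frac{\dif}{\dif t}\Psi(t,\theta(t))=\frac12W'^2-\frac1qe^{-Lt}W^q-\frac12(W'-u_t)^2-\frac12u_\theta^2 .
\]
Integration over $(0,\infty)$ gives $H\leq E(W)$.
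\end{proof}

We now bring in the dilations. Let $k=L/(p-1)$, so that $kq-L=2k$. For a groundstate $u$ and $\sigma\geq0$, the function
\[
u^\sigma(x)=e^{k\sigma}u(e^\sigma x),\qquad\text{that is}\qquad u^\sigma(t,\theta)=e^{k\sigma}u(t-\sigma,\theta),
\]
is a groundstate in the disc of radius $e^{-\sigma}$. We extend it by zero, and set $M^\sigma(t)=u^\sigma(t,0)$. For two even groundstates $u_1,u_2$ of \eqref{H} and $\sigma>0$ let
\[
J_\sigma(u_1,u_2)=\{a\in(-1,1):\ u_2^\sigma(a,0)>u_1(a,0)\},
\]
where $(a,0)$ is a point of the axis in Cartesian coordinates. By Lemma \ref{exchange}, $J_\sigma$ is a nonempty open interval. Each of its points also belongs to $J_{\sigma'}$ for $\sigma'$ near $\sigma$. Hence
\begin{equation}\label{union}
\bigcup_{0<\sigma\leq\sigma_0}J_\sigma\quad\text{is an interval for every }\sigma_0>0 .
\end{equation}
Note also that $0\in J_\sigma$ if and only if $e^{k\sigma}u_2>u_1$ at the origin.

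\begin{lem}\label{plateau}
Let $u$ be a normalised nonradial groundstate, let $\sigma_0>0$ and $W=\max_{0\leq\sigma\leq\sigma_0}M^\sigma$. Then $W\in C^1([0,\infty))$, $W'\in L^2$ and $E(W)<E(M)$.
\end{lem}

\begin{proof}
Let $g(t)=e^{-kt}M(t)$, extended by zero to $t<0$, so that $M^\sigma(t)=e^{kt}g(t-\sigma)$. The interval $J_\sigma(u,u)$ contains the origin. This means that $\{t>0:g(t-\sigma)>g(t)\}$ is a half-line. If $g'(t_1)<0$, then $t_1$ belongs to this half-line for all small $\sigma$, and therefore $g'\leq0$ on $[t_1,\infty)$. Since $g'(0^+)>0$ and $g(\infty)=0$, there is $t_0>0$ such that $g'\geq0$ on $(0,t_0]$ and $g'\leq0$ on $[t_0,\infty)$. Consequently $M'(t_0)=kM(t_0)$ and
\[
W(t)=\begin{cases}
M(t), & t\leq t_0,\\
e^{k(t-t_0)}M(t_0), & t_0\leq t\leq t_0+\sigma_0,\\
e^{k\sigma_0}M(t-\sigma_0), & t\geq t_0+\sigma_0 .
\end{cases}
\]
In particular $W$ is $C^1$ and $W'\in L^2$. With $\ell=\frac12M'^2-\frac1qe^{-Lt}M^q$ we obtain
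\[
E(W)-E(M)=\frac{e^{2k\sigma_0}-1}{2k}\Big(\ell(t_0)+2k\int_{t_0}^\infty\ell\dif t\Big).
\]
By \eqref{signs}, $M''+e^{-Lt}M^p=-u_{\theta\theta}(t,0)>0$. The function $kM-M'$ is nonnegative on $[t_0,\infty)$ and positive for large $t$. Integrating by parts, and using $M'(t_0)=kM(t_0)$ and $k-L/q=2k/q$, we find
\[
0<\int_{t_0}^\infty(M''+e^{-Lt}M^p)(kM-M')\dif t=-\ell(t_0)-2k\int_{t_0}^\infty\ell\dif t .\qedhere
\]
\end{proof}

\begin{prop}\label{separation}
Two normalised groundstates $u_1,u_2$ with $A(u_1)=A(u_2)$ coincide.
\end{prop}

\begin{proof}
If $A(u_1)=A(u_2)=0$, both are radial. By \eqref{poh} they have the same Cauchy data on $\partial B$, so they coincide. Assume then that both are nonradial. By \eqref{ham},
\begin{equation}\label{equal}
E(M_1)=E(m_1)=E(m_2)=E(M_2).
\end{equation}

\medskip\noindent\emph{Case 1: $m_1-m_2$ does not change sign.} Say $m_1\geq m_2$. From $-m_j''=u_{j,\theta\theta}(t,\pi)+e^{-Lt}m_j^p$ we obtain
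\begin{multline*}
E(m_1)-E(m_2)=\frac12\int_0^\infty(m_1-m_2)(u_{1,\theta\theta}+u_{2,\theta\theta})(t,\pi)\dif t\\
+\int_0^\infty e^{-Lt}\Big((m_1-m_2)\frac{m_1^p+m_2^p}2-\int_{m_2}^{m_1}r^p\dif r\Big)\dif t .
\end{multline*}
The second integrand is nonnegative by convexity. By \eqref{signs} and \eqref{equal}, $m_1\equiv m_2$. Thus $u_1$ and $u_2$ have the same Cauchy data on the negative half-axis, and $u_1=u_2$.

\medskip\noindent\emph{Case 2: $m_1-m_2$ takes both signs.} We show that this is impossible.

First, the values $m_1(\infty)$ and $m_2(\infty)$ at the origin are different. Otherwise, label the solutions and choose $t_1<t_2$ so that $m_2(t_1)>m_1(t_1)$ and $m_2(t_2)<m_1(t_2)$. For small $\sigma>0$ the interval $J_\sigma(u_1,u_2)$ would contain $-e^{-t_1}$ and $0$, but not $-e^{-t_2}$, which is absurd. So we may label the solutions in such a way that
\[
m_1(\infty)=e^{k\sigma_0}m_2(\infty),\qquad\sigma_0>0 .
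\]
Let $W=\max_{0\leq\sigma\leq\sigma_0}M_2^\sigma$. We claim that
\begin{equation}\label{between}
m_1\leq W\leq M_1 .
\end{equation}

Let $J$ be the union of the sets $J_\sigma(u_1,u_2)$ for $0<\sigma\leq\sigma_0$. By \eqref{union} it is an interval, and it does not contain $0$. Since $m_2>m_1$ somewhere, it meets $(-1,0)$. Hence $J\subset(-1,0)$. On the positive half-axis this says that $M_2^\sigma\leq M_1$ for $0<\sigma\leq\sigma_0$, and by continuity also for $\sigma=0$. This is the upper bound in \eqref{between}.

For the lower bound let $\tilde u_2(x)=u_2(-x)$ and $\tilde J_\sigma=J_\sigma(u_1,\tilde u_2)$, and let $\tilde J$ be the union of these sets for $0<\sigma\leq\sigma_0$. A point $-e^{-t}$ belongs to $\tilde J_\sigma$ exactly when $M_2^\sigma(t)>m_1(t)$. By \eqref{poh}, the functions $u_{1,t}(0,\cdot)$ and $u_{2,t}(0,\cdot)$ have the same $L^2$ norm, and by \eqref{signs} they are strictly decreasing on $[0,\pi]$. Therefore $M_2'(0)>m_1'(0)$, and $M_2>m_1$ for small $t>0$. It follows that the interval $\tilde J$ contains all points of $(-1,0)$ close to $-1$. As it does not contain $0$, we have $\tilde J\subset(-1,0)$. Fix $a\in\tilde J_{\sigma_0}$. Then $(-1,a]\subset\tilde J$, so $W>m_1$ at the corresponding values of $t$. For $\sigma$ slightly larger than $\sigma_0$, the interval $\tilde J_\sigma$ contains $a$ and $0$, hence $[a,0]$. Letting $\sigma\downarrow\sigma_0$ we obtain $M_2^{\sigma_0}\geq m_1$ at the remaining values of $t$. This proves \eqref{between}.

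Now Lemmas \ref{calibration} and \ref{plateau} give $E(M_1)\leq E(W)<E(M_2)$, which contradicts \eqref{equal}.
\end{proof}

We also need the infinitesimal form of this result.

\begin{lem}\label{linear}
Let $u$ be a normalised nonradial groundstate and let $\phi\neq0$ solve \eqref{lin}. If $\phi$ is odd, it is a multiple of $u_\theta$. If $\phi$ is even, then $\iint u_\theta\phi_\theta\dif t\dif\theta\neq0$.
\end{lem}

\begin{proof}
In the upper half-disc, $-u_\theta$ is a positive Dirichlet eigenfunction of $-\Delta-p|x|^\alpha u^{p-1}$ with eigenvalue zero. This eigenvalue is therefore simple, which settles the odd case.

Let $\phi$ be even. By unique continuation $\phi_t(0,\cdot)\not\equiv0$, so by \eqref{poh} it takes both signs. Hence both nodal domains of $\phi$ reach $\partial B$. By Lemma \ref{loop} there are no points $a<b<c$ of the axis at which $\phi$ has alternating signs. So $\phi$ does not change sign on at least one of the two half-axes, say on $\{\theta=\theta_0\}$ with $\theta_0\in\{0,\pi\}$. It is not identically zero there, again by unique continuation. Consider
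\[
\int_0^\infty(u_t\phi_t-u_\theta\phi_\theta-e^{-Lt}u^p\phi)\dif t=\int_0^\infty(\phi\,u_{\theta\theta}-u_\theta\phi_\theta)\dif t .
\]
The $\theta$-derivative of the left-hand side is $\int_0^\infty(u_\theta\phi_t+u_t\phi_\theta)_t\dif t=0$. By \eqref{signs} the right-hand side is nonzero at $\theta_0$. Hence its integral over $\theta$, which equals $-2\iint u_\theta\phi_\theta$, is nonzero.
\end{proof}

\section{Dependence on $\alpha$ and proof of Theorem \ref{angular}}\label{parameter}

\subsection*{Concavity of the best constant}
Set $\eps=L^{-2}$. The substitution $w(t,\theta)=u(t/L,\theta)$ gives
\begin{equation}\label{Sigma}
L^{-1-\frac2q}S_\alpha=\Sigma(\eps):=\inf_w\frac{\iint(w_t^2+\eps w_\theta^2)}{\left(\iint e^{-t}|w|^q\right)^{2/q}},
\end{equation}
where the class of competitors does not depend on $\eps$. As an infimum of affine functions, $\Sigma$ is concave. By elliptic regularity, the groundstates with $\alpha$ in a compact subset of $[0,\infty)$ form a compact subset of $C^1(\overline B)$, and they satisfy the obvious closure property as $\alpha$ varies.

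\begin{proof}[Proof of Theorem \ref{angular}]
The first claim is Proposition \ref{separation}. Each groundstate $u$ gives an affine function of $\eps$ which touches $\Sigma$ from above. Its slope is
\[
L^{1-\frac2q}\,S_\alpha^{-\frac2{q-2}}A(u).
\]
If $\Sigma$ is differentiable at $\eps$, all these slopes agree, so the groundstate is unique up to rotations. Conversely, the one-sided derivatives of $\Sigma$ at $\eps$ are limits of such slopes at nearby points. By compactness they are slopes of groundstates at $\eps$. So they agree if the groundstate is unique up to rotations.
\end{proof}

\begin{lem}\label{nondeg}
If the best constant is $C^2$ near $\alpha>0$, then every nonradial groundstate is nondegenerate.
\end{lem}

\begin{proof}
Otherwise Lemma \ref{linear} gives an even solution $\phi$ of \eqref{lin} with $\iint u_\theta\phi_\theta\neq0$. Let $w,\psi$ be the rescalings of $u,\phi$, and let $w_\eta=w+\eta\psi$. The $C^2$ function
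\[
(\eps',\eta)\mapsto\iint\big((w_\eta)_t^2+\eps'(w_\eta)_\theta^2\big)-\Sigma(\eps')\Big(\iint e^{-t}|w_\eta|^q\Big)^{2/q}
\]
is nonnegative and vanishes at $(\eps,0)$, so its Hessian there is positive semidefinite. Since $Q(\phi)=0$ and $\int|x|^\alpha u^p\phi=0$, the second derivative in $\eta$ is zero and the mixed derivative is $2\iint w_\theta\psi_\theta\neq0$. This is a contradiction.
\end{proof}

\subsection*{The radial range}
Let $d(x)=1-|x|^2$. Let $X$ be the space of even functions in $C^1(\overline B)$ which vanish on $\partial B$, and let $X_+$ be the open set of those $u\in X$ with $\inf u/d>0$.

\begin{lem}\label{stability}
Suppose that the groundstate $u$ of \eqref{H} is unique up to rotations and nondegenerate. Let $V$ be one of the weights $V_R(|x|)$, with any exponent and any $R\in[0,1)$. If $\|V-|x|^\alpha\|_{L^4(B)}$ is small, then the groundstate for $V$ is unique up to rotations, and it is radial if $u$ is radial.
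\end{lem}

\begin{proof}
Take $u$ normalised. Since $0\leq V\leq1$, the normalised groundstates for $V$ are bounded in $W^{2,4}(B)$. By the uniqueness of $u$, they converge to $u$ in $X$ as $V\to|x|^\alpha$ in $L^4$. The map $(v,V)\mapsto v-(-\Delta)^{-1}(Vv^p)\in X$ is $C^1$ for $v\in X_+$ and even $V\in L^4$. Its derivative in $v$ at $(u,|x|^\alpha)$ is a compact perturbation of the identity, and it is injective because $u_\theta$ is odd. So there is only one solution $v\in X$ near $u$. If $u$ is radial, $v(-x)$ is another such solution. Thus $v(-x)=v(x)$, and monotonicity in $\theta$ forces $v$ to be radial.
\end{proof}

\begin{prop}\label{threshold}
There is $\alpha_*\in(0,\infty)$ with the following properties. For $0\leq\alpha<\alpha_*$ the groundstate is unique, radial and nondegenerate. For $\alpha>\alpha_*$ no groundstate is radial. At $\alpha_*$, uniqueness up to rotations or nondegeneracy fails.
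\end{prop}

\begin{proof}
Let $\alpha_*$ be the supremum of the values for which some groundstate is radial. It is finite by \cite{SSW}. It is positive by Lemma \ref{stability} and the properties of the case $\alpha=0$ recalled in the introduction.

Let $\alpha<\alpha_*$. There is $\eps'<\eps$ for which \eqref{Sigma} has a radial minimiser $w$. The quotient in \eqref{Sigma} does not depend on $\eps$ for radial functions, and increases strictly with $\eps$ for the others. So $w$ is a minimiser at $\eps$, all minimisers at $\eps$ are radial, and the groundstate is unique by \eqref{poh}. The second variations at $w$ for $\eps$ and for $\eps'$ differ by a positive multiple of $\iint\psi_\theta^2$. By \eqref{index} at $\eps'$, every solution of \eqref{lin} is therefore radial. By \eqref{poh} it has zero Cauchy data, so it vanishes.

By compactness there is a radial groundstate at $\alpha_*$. If it were unique and nondegenerate, Lemma \ref{stability} would give radial groundstates beyond $\alpha_*$.
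\end{proof}

\subsection*{An analytic reduction}
We set up the reduction for weights which may be singular at $\partial B$, as this is needed in Section \ref{large}. Fix $0<\gamma<\min\{1,p-1\}$ and $\delta=p-1-\gamma$. Let $Y$ be the Banach space of even measurable functions $K$ with
\[
\|K\|_Y=\|d^{2+\delta}K\|_{L^\infty(B)}<\infty .
\]
If $|f|\leq d^{\gamma-1}$, the integral of $|f|$ over the intersection of $B$ with any disc of radius $r$ is at most $Cr^{1+\gamma}$. The Green function satisfies $|D_x^jG(x,x')|\leq C|x-x'|^{-j}$ for $j=1,2$. The usual estimate for potentials then gives
\begin{equation}\label{green}
\|(-\Delta)^{-1}f\|_{C^{1,\gamma}(\overline B)}\leq C\|d^{1-\gamma}f\|_{L^\infty(B)} .
\end{equation}
The map $u\mapsto u/d$ is linear and bounded from $X$ to $C(\overline B)$. Hence $I_K(u)$ and
\[
\Phi(u,K)=u-(-\Delta)^{-1}(Ku^p)\in X
\]
are real analytic on $X_+\times Y$. Moreover $I_K'(u)=\langle\Phi(u,K),\cdot\rangle$, where $\langle\cdot,\cdot\rangle$ is the Dirichlet product.

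Let $\Phi(u_0,K_0)=0$. By \eqref{green}, $D_u\Phi(u_0,K_0)$ is a compact perturbation of the identity, and it is symmetric for $\langle\cdot,\cdot\rangle$. So its kernel $Z\subset X$ is finite dimensional and its range is $Z^\perp\cap X$. By the analytic implicit function theorem \cite{BT}, the solutions of $\Phi(u,K)\in Z$ near $(u_0,K_0)$ form an analytic family
\[
u(s,K)=u_0+s+\omega(s,K),\qquad s\in Z,\quad\omega\in Z^\perp,
\]
where $\omega$ and $D_s\omega$ vanish at $(0,K_0)$. The function $F(s,K)=I_K(u(s,K))$ is analytic, and
\begin{equation}\label{reduced}
\nabla_sF=\Phi(u(s,K),K),\qquad D_KF[\dot K]=-\frac1q\int\dot K\,u(s,K)^q .
\end{equation}
Thus the solutions near $u_0$ correspond to the critical points of $F(\cdot,K)$. The linearised equation has no nonzero solution in $X$ exactly when the critical point is nondegenerate.

We shall use two facts of real analytic geometry \cite{BM,DM}. A compact semianalytic set has finitely many connected components. If a function of one variable is obtained by minimising analytic functions over closed balls, and then taking the least of finitely many such minima, it is subanalytic, and hence analytic outside a locally finite set.

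\begin{prop}\label{analytic}
The function $\alpha\mapsto S_\alpha$ is analytic outside a locally finite subset of $(0,\infty)$. For each $\alpha>0$ there are only finitely many groundstates up to rotations.
\end{prop}

\begin{proof}
The map $\alpha\mapsto|x|^\alpha\in L^\infty(B)\subset Y$ is analytic on $(0,\infty)$. Fix $\alpha_0>0$, and cover the compact set $\mathcal G\subset X_+$ of its even groundstates by finitely many of the above reductions. For $\alpha$ near $\alpha_0$, every even groundstate is then of the form $u_j(s,|x|^\alpha)$, with $s$ in a closed ball near which the $j$-th reduction is defined. So $S_\alpha$ is the minimum, over $j$ and $s$, of the quotients of these functions. The quotients are analytic in $(s,\alpha)$, and the first claim follows.

The set $\mathcal G$ is a finite union of continuous images of compact semianalytic sets, so it has finitely many components. Suppose that it is infinite. Then some component is not a point, and $\mathcal G$ has nonradial accumulation points. Choose an accumulation point $u_0$ for which $A$ is largest. It is nonradial, and by \eqref{signs} either $u_0(x)$ or $u_0(-x)$ is normalised. By Lemma \ref{linear}, the differential of $A$ at $u_0$ is injective on $Z$. Since $u_0$ is not isolated, $Z$ is a line. The critical points of the analytic function $F(\cdot,|x|^{\alpha_0})$ accumulate at $0$, so this function is constant. Hence $s\mapsto u(s,|x|^{\alpha_0})$ is a curve in $\mathcal G$, along which $A$ has nonzero derivative at $u_0$. This contradicts the choice of $u_0$.
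\end{proof}

\section{Large values of $\alpha$ and proof of Theorem \ref{profile}}\label{large}

In this section $L\geq4$, $\eps=L^{-2}$, and $z=y+it$ is the variable in $\Hp$. The map $x=(L+iz)/(L-iz)$ is conformal from $\Hp$ onto $B$. So the function $v_\alpha$ in \eqref{valpha} is an even groundstate in $\Hp$ for the weight
\[
K_\eps(z)=\Big(\frac L2\Big)^2|x|^\alpha\Big|\frac{\dif x}{\dif z}\Big|^2=\frac{e^{-2\tau}}{|1+\eps z^2|^2},\qquad
\tau=-\frac L2\log|x|=\Im\Big(L\arctan\frac zL\Big),
\]
and $S_\alpha=(L/2)^{4/q}S(K_\eps)$. We set $K_0=e^{-2t}$, so that $S(K_0)=S_\infty$.

To use Sections \ref{nodal} and \ref{parameter}, we identify $\Hp$ with the unit disc through the \emph{fixed} map $\xi=(1+iz)/(1-iz)$. Functions are transplanted as scalars and weights as densities. Then $d=4t/|z+i|^2$, and the norm of $Y$ becomes a multiple of $\|t^2d^\delta K\|_\infty$. Every $v\in X$ satisfies $|v|\leq C\|v\|_Xd$. It is also $C^1$ in the variable $-1/z$ near $z=\infty$, whence
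\begin{equation}\label{far}
v_y-iv_t=\big(-ic(v)+o(1)\big)z^{-2}\quad\text{as }|z|\to\infty,\qquad c(v)=\lim_{t\to\infty}t\,v(it).
\end{equation}
The linear functional $c$ is a positive multiple of the inner normal derivative at $\xi=-1$.

The quantity $t^2K$ is the weight relative to the hyperbolic area $t^{-2}\dif y\dif t$. Computing it in the variable $x$, and using $L\geq4$, we find
\begin{equation}\label{Kbound}
t^2K_\eps=\Big(\frac L2\sinh\frac{2\tau}L\Big)^2e^{-2\tau}\leq(1-e^{-\tau})^2e^{-\tau}\leq1 .
\end{equation}

\begin{lem}\label{weights}
As $\eps\to0$, we have $K_\eps\to K_0$ in $Y$, and $\eps^{-1}(K_\eps-K_0)d^q\to\dot Kd^q$ in $L^1(\Hp)$, where
\[
\dot K=e^{-2t}\Big(\frac23\Im z^3-2\Re z^2\Big)=-\frac13\dv(K_0z^3)
\]
and $z^3$ is regarded as a vector field.
\end{lem}

\begin{proof}
The first claim follows from \eqref{Kbound} and locally uniform convergence. Since $L\arctan(z/L)=z-\eps z^3/3+O(\eps^2)$, we have $\eps^{-1}(K_\eps-K_0)\to\dot K$ pointwise. For $|z|\leq L/2$ the derivative $(1+\eps z^2)^{-1}$ of $L\arctan(z/L)$ differs from $1$ by at most $\frac43\eps|z|^2\leq\frac13$. Hence $|\tau-t|\leq\frac43\eps|z|^2t\leq t/3$, and
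\[
\eps^{-1}|K_\eps-K_0|\,d^q\leq C(1+t)t^qe^{-4t/3}|z+i|^{2-2q},
\]
which is integrable. On the rest of $\Hp$, \eqref{Kbound} gives
\[
\eps^{-1}\int_{|z|\geq L/2}(K_\eps+K_0)d^q\leq CL^2\int_{|z|\geq L/2}t^{q-2}|z|^{-2q}=O(L^{2-q}),
\]
which tends to zero. We conclude by dominated convergence.
\end{proof}

Convergence along subsequences is known \cite{BW}. We give a proof because we need it in the norm of $X$.

\begin{lem}\label{compact}
Let $\alpha_n\to\infty$ and $v_n=v_{\alpha_n}$. A subsequence converges in $X$ to an even groundstate of \eqref{Hinf}. Every even groundstate of \eqref{Hinf} belongs to $X_+$.
\end{lem}

\begin{proof}
Write $K_n$ for $K_{\eps_n}$. Test functions with compact support give $\limsup S(K_n)\leq S_\infty$. By Hardy's inequality $\int v^2t^{-2}\leq4\int|Dv|^2$, the sequence $v_n$ is bounded in the Sobolev space $H^1$ of the hyperbolic plane. It solves $-\Delta_hv_n=t^2K_nv_n^p$, where $\Delta_h=t^2\Delta$. By \eqref{Kbound} and interior estimates on hyperbolic balls of radius one, $v_n$ and its hyperbolic gradient are uniformly bounded.

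Hardy's inequality and $\int|Dv_n|^2=\int K_nv_n^q$ give $\sup t^2K_nv_n^{p-1}\geq\frac14$. Now $t^2K_n$ depends only on $|x|$, and $u_{\alpha_n}$ is normalised. So $t^2K_nv_n^{p-1}\geq\frac15$ at a point with $x\in(0,1)$, that is at a point $z_n=iL_n\tanh(\tau_n/L_n)$. By \eqref{Kbound}, $v_n(z_n)$ is bounded away from zero and $\tau_n$ stays in a compact subset of $(0,\infty)$. Hence a subsequence of $v_n$ converges weakly and locally uniformly to an even solution $U$ of \eqref{Hinf}. From
\[
S_\infty^{\frac q{q-2}}\leq\int|DU|^2\leq\liminf\int|Dv_n|^2\leq\limsup S(K_n)^{\frac q{q-2}}\leq S_\infty^{\frac q{q-2}}
\]
we see that $U$ is a groundstate and that the convergence is strong in $H^1$. Together with the gradient bound, this shows that $v_n\to U$ uniformly and that $U\to0$ as $d\to0$.

Fix $a\in(\frac12,1)$ with $ap\geq1+\gamma$. In a fixed region $\{d<d_0\}$ we have $-\Delta_hv_n\leq a(1-a)v_n$ for large $n$, while a direct computation gives $-\Delta_hd^a\geq a(1-a)d^a$. As $a(1-a)<\frac14$, testing with $(v_n-Cd^a)^+$ and using Hardy's inequality shows that $v_n\leq Cd^a$, with $C$ independent of $n$. In the variable $\xi$ this gives $|\Delta v_n|\leq Cd^{ap-2}\leq Cd^{\gamma-1}$. By \eqref{green}, $v_n$ is bounded in $C^{1,\gamma}(\overline B)$, so it converges in $X$. The same estimates apply to any even groundstate of \eqref{Hinf}, which then belongs to $X_+$ by Hopf's lemma.
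\end{proof}

\begin{lem}\label{pohinf}
Let $U$ be an even groundstate of \eqref{Hinf}, and let $\phi\in X$ solve $-\Delta\phi=pK_0U^{p-1}\phi$. Then
\begin{align}
\int_\R U_t(y,0)^2\dif y&=\frac4q\int_\Hp K_0U^q, & \int_\R U_t\phi_t(y,0)\dif y&=0,\label{P1}\\
\frac1q\int_\Hp\dot KU^q&=\frac\pi6c(U)^2, & \int_\Hp\dot KU^p\phi&=\frac\pi3c(U)c(\phi).\label{P2}
\end{align}
\end{lem}

\begin{proof}
For a holomorphic function $h$, regarded as a vector field, set
\[
P=(h\cdot DU)DU-\frac12|DU|^2h+\frac1qK_0U^qh .
\]
Then $\dv P=\frac1qU^q\dv(K_0h)$. For a unit vector $\nu$, regarded as a complex number,
\[
P\cdot\nu=\frac12\Re\big[(U_y-iU_t)^2h\nu\big]+\frac1qK_0U^q\,h\cdot\nu .
\]
We integrate over the half-disc $\{|z|<\rho\}\cap\Hp$ and let $\rho\to\infty$. For $h=i$ the flux through the semicircle tends to zero, and we obtain the first identity in \eqref{P1}. For $h=z^3$ the flux through the real axis is zero. On the semicircle, the second term of $P\cdot\nu$ contributes $O(\rho^{3-2q})$, and by \eqref{far} the contribution of the first tends to $-\frac\pi2c(U)^2$. This gives the first identity in \eqref{P2}. The other two identities follow in the same way from the linearisation of $P$ in the direction $\phi$, together with $\int K_0U^p\phi=0$.
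\end{proof}

\begin{lem}\label{dipole}
If $U_1\neq U_2$ are even groundstates of \eqref{Hinf}, then $c(U_1)\neq c(U_2)$. If $U$ and $\phi\neq0$ are as in Lemma \ref{pohinf}, then $c(\phi)\neq0$.
\end{lem}

\begin{proof}
In the first case set $\phi=U_1-U_2$. In both cases $\phi$ is even and solves $-\Delta\phi=a(z)\phi$ with $a\geq0$. By Lemma \ref{two}, each of the sets $\{\phi>0\}$ and $\{\phi<0\}$ has at most one component. By \eqref{P1}, $\phi_t(\cdot,0)$ is orthogonal to a positive function, and by unique continuation it is not identically zero. Changing the sign of $\phi$ if necessary, we find $0\leq y_1<y_2$ with $\phi_t(y_1,0)>0>\phi_t(\pm y_2,0)$.

There is a simple arc from $-y_2$ to $y_2$ which, apart from its endpoints, lies in $\{\phi<0\}$. With the segment $[-y_2,y_2]$ it encloses a bounded region. This region meets the connected set $\{\phi>0\}$, and therefore contains it. So $-\phi$ is nonnegative and superharmonic near the boundary point $\xi=-1$, and it does not vanish identically there. Hopf's lemma gives $c(\phi)\neq0$.
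\end{proof}

\begin{proof}[Proof of Theorem \ref{profile}]
Let $\mathcal D=S_\infty^{q/(q-2)}$ be the Dirichlet energy of the groundstates of \eqref{Hinf}. Use an even groundstate $U'$ as a test function for $S(K_\eps)$. By Lemma \ref{weights} and \eqref{P2},
\[
S(K_\eps)\leq S_\infty\Big(1-\frac{\pi c(U')^2}{3\mathcal D}\eps+o(\eps)\Big).
\]
Let $v_n\to U$ in $X$ as in Lemma \ref{compact}. Then $v_n/d\to U/d$ uniformly. Using $v_n$ as a test function for $S_\infty$ we obtain
\[
S_\infty\leq S(K_{\eps_n})\Big(1+\frac{\pi c(U)^2}{3\mathcal D}\eps_n+o(\eps_n)\Big).
\]
Hence $c(U)\geq c(U')$ for every $U'$. By Lemma \ref{dipole} this property determines $U$. So the whole family $v_\alpha$ converges to $U$ in $X$. The two inequalities, with $U'=U$, give \eqref{expansion}.
\end{proof}

\begin{prop}\label{largealpha}
For all large $\alpha$ the groundstate of \eqref{H} is unique up to rotations and nondegenerate.
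\end{prop}

\begin{proof}
We apply the reduction of Section \ref{parameter} at $(U,K_0)$. For small $\eps$, all the functions $v_\alpha$ lie in its range, by the preceding proof. It is enough to show that $F(\cdot,K_\eps)$ has at most one critical point near $0$, and that this point is nondegenerate. Indeed, the groundstates are nonradial for large $\alpha$, so the odd solutions of \eqref{lin} are described by Lemma \ref{linear}.

If $Z=\{0\}$ there is nothing to prove. Otherwise, by Lemma \ref{dipole}, $Z$ is spanned by a function $\phi$ with $\langle\phi,\phi\rangle=1$ and $c(\phi)\neq0$. We identify $s\phi$ with $s\in\R$ and set $f(s)=F(s,K_0)$. By \eqref{reduced},
\[
F(s,K_\eps)=f(s)-\eps g_\eps(s),\qquad
g_\eps(s)=\frac1q\int_0^1\!\!\int_\Hp\frac{K_\eps-K_0}\eps\,u\big(s,K_0+\lambda(K_\eps-K_0)\big)^q\dif y\dif t\dif\lambda .
\]
The map $(s,K)\mapsto(u(s,K)/d)^q$ is analytic with values in $C(\overline B)$. So Lemma \ref{weights} shows that $g_\eps\to g_0=\frac1q\int\dot Ku(\cdot,K_0)^q$ in $C^2$ on a fixed neighbourhood of $0$. By \eqref{P2},
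\[
g_0'(0)=\frac\pi3c(U)c(\phi)\neq0 .
\]
Thus there is $s_0>0$ such that, for $|s|\leq s_0$ and small $\eps$, the functions $1/g_\eps'$ and $g_\eps''$ are uniformly bounded. The critical points of $F(\cdot,K_\eps)$ are the solutions of
\begin{equation}\label{crit}
\frac{f'(s)}{g_\eps'(s)}=\eps .
\end{equation}
Since $v_\alpha$ provides a solution, the analytic function $f$ is not constant. Write $f(s)-f(0)=bs^n(1+O(s))$, with $b\neq0$ and $n\geq2$.

We claim that $n$ is even and $b>0$. Let $u=u(s,K_0)$. As $\langle U,\phi\rangle=\int K_0U^p\phi=0$, we have $I_{K_0}'(u)u=sf'(s)$ by \eqref{reduced}. Hence
\[
f(0)=I_{K_0}(U)\leq\max_{\lambda>0}I_{K_0}(\lambda u)=f(s)+O\big((sf'(s))^2\big)=f(s)+O(s^{2n}),
\]
which proves the claim.

After reducing $s_0$, we therefore have $f''>0$ and $|f'|\leq C|s|f''$ for $0<|s|\leq s_0$. Reducing $s_0$ once more, independently of $\eps$, we obtain
\[
f''-\frac{f'}{g_\eps'}\,g_\eps''>0\qquad\text{for }0<|s|\leq s_0 .
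\]
This expression equals $g_\eps'\,(f'/g_\eps')'$. So $f'/g_\eps'$ is strictly monotone, and \eqref{crit} has at most one solution, which is not $0$. At that solution the same expression equals $\partial_s^2F(s,K_\eps)$, so the critical point is nondegenerate.
\end{proof}

\section{Proofs of Theorem \ref{main} and of Corollary \ref{shell}}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{threshold} and \ref{largealpha}, uniqueness and nondegeneracy hold outside a compact interval $[\alpha_*,\alpha_1]\subset(0,\infty)$. Let $\mathcal E$ consist of $\alpha_*$ and of the points of this interval at which the best constant is not analytic. By Proposition \ref{analytic} this set is finite. At every other point of the interval the groundstate is unique up to rotations by Theorem \ref{angular}. It is nonradial by Proposition \ref{threshold}, and hence nondegenerate by Lemma \ref{nondeg}. The last statement of the theorem is contained in Proposition \ref{analytic}.
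\end{proof}

\begin{proof}[Proof of Corollary \ref{shell}]
We have $V_R(|x|)\to|x|^\alpha$ in $L^4(B)$ as $R\to0$. The conclusion follows from Theorem \ref{main} and Lemma \ref{stability}.
\end{proof}

\section{Final remarks and related problems}

The following questions are not settled here.

\begin{itemize}
\item Can one take $\mathcal E=\{\alpha_*\}$, with a unique groundstate also at $\alpha_*$? By Theorem \ref{angular}, uniqueness for all $\alpha$ is equivalent to the absence of corners in the concave function $\Sigma$. It would imply that symmetry breaks exactly when the radial solution becomes degenerate.
\item Is the even groundstate of \eqref{Hinf} unique? By Lemma \ref{dipole}, this amounts to showing that $c$ takes a single value.
\item Does Theorem \ref{main} hold in dimension $N\geq3$? The Hamiltonian is then no longer constant in the polar angle, and a nodal domain may be a ring which avoids the axis.
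\item Is the groundstate of \eqref{P} unique up to rotations for fixed $R\in(0,1)$ and large $\alpha$? The dilations used in Section \ref{rigidity} are not available for these weights.
\end{itemize}

\end{document}
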